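\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\title{Kirby diagrams for the complements of plane algebraic curves via products of handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugawara showed how to read a Kirby diagram for the complement of a plane algebraic curve from its braid monodromy. We give a short proof of this theorem. The exterior of the curve is cut into a $1$-handlebody, some collars, and products of a band in the base with a band in the fiber. These products are the $2$-handles, and their attaching circles and framings are visible directly. No stable maps are used, and the projection need not be generic.
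\end{abstract}

\section{Introduction}

The traditional way to study the complement $M=\bC^2\setminus C$ of an algebraic curve $C$ is to project the plane onto a line. Zariski and van Kampen computed $\pi_1(M)$ by this method \cite{zar,vk}. Moishezon organized the data of the projection into the braid monodromy \cite{moi}, and Libgober extracted from it a $2$-complex with the homotopy type of $M$ \cite{lib}.

Sugawara \cite{sug} went on to determine the diffeomorphism type, by giving a Kirby diagram for the exterior $M_0$ of $C$, a compact $4$-manifold with interior $M$. For a curve of degree $n$, the diagram has $n$ dotted circles, traced out by $C$ over a loop in the base. A point $p_i$ of the base over which $m_i$ sheets of $C$ come together contributes $m_i-1$ handles of index $2$, and all the attaching circles form a $0$-framed unlink. The proof treats the projection of $\partial M_0$ as a stable map. It eliminates the definite folds, counts the indefinite ones, finds the $2$-handles by Morse theory with boundary and a local normal form, and then follows the attaching circles through a family of singular fibers.

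Our aim is to prove this theorem (Theorem \ref{thm:main}) by a direct decomposition in which no critical point has to be analyzed. A small polydisk around a point of $C$ meets $M_0$ in a collar, so it can be deleted. After the deletion, the fiber over a disk around $p_i$ is a fixed planar surface. Just outside that disk, the fiber is the same surface with $m_i-1$ bands and some collars added. The product of one of these bands with a band in the base is a $2$-handle. Its attaching circle is the boundary of a product of two arcs, and is therefore unknotted and $0$-framed.

The diagram itself is due to Sugawara, and the case of complexified real line arrangements was treated earlier by Sugawara and Yoshinaga \cite{sy}. The theorem is applied in \cite{ag,aks}; both papers recall the proof by stable maps, and we know of no other. From \cite{sug} we keep the $1$-handlebody and the plan of adding the rest piece by piece while discarding collars, but we use none of the results of that paper. Replacing a neighborhood of a singular point by the complement of its link is Libgober's idea \cite{lib}. We carry it out smoothly with a variant of the vector field by which Milnor compares a tube with a sphere \cite[\S5]{mil}. That a product of handles is a handle is classical, as is the analogous rule that each band of a ribbon surface gives a $0$-framed $2$-handle of its exterior \cite[\S6.2]{gs}.

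Section \ref{sec:braid} sets up the braid monodromy and chooses the polydisks. Section \ref{sec:handle} constructs the handle decomposition. Section \ref{sec:kirby} reads off the Kirby diagram and closes with two examples.

\section{Braid monodromy of plane algebraic curves}\label{sec:braid}

Let $f(x,y)$ be a reduced polynomial, monic of degree $n\geq 1$ in $y$. Put $C=\{f=0\}$, $M=\bC^2\setminus C$ and $\pi(x,y)=x$. We call the roots of $f(x,\cdot)$ the \emph{roots over $x$}. As $f$ is reduced, the set $X=\{p_1,\dots,p_N\}$ of points with fewer than $n$ distinct roots over them is finite. Outside $X$ the roots move smoothly, so $\pi|_M$ is a fiber bundle over $\bC\setminus X$ by the isotopy extension theorem. Over every path in $\bC\setminus X$ the roots trace out a braid, and for loops this is the braid monodromy (see \cite{moi,lib}).

Define $m_i$ by requiring that there be $n-m_i+1$ distinct roots over $p_i$. If only one of them is multiple, as is assumed in \cite{sug}, then $m_i$ is its multiplicity. We do not need this assumption.

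Let $U_i$ be an open round disk centered at $p_i$. Let $W_i$ be a union of disjoint closed round disks in the $y$-plane, one centered at each root over $p_i$. For $y\in W_i$, we write $z$ for the center of the disk containing $y$.

\begin{lemma}\label{lem:polydisk}
If first $W_i$ and then $U_i$ are taken small enough, the following hold.
\begin{enumerate}[\rm(a)]
\item All roots over points of $\ol{U_i}$ lie in $\Int W_i$.
\item $\re\bigl((y-z)f_y/f\bigr)>0$ on $\ol{U_i}\times\partial W_i$.
\item $\re\bigl((x-p_i)f_x/f\bigr)>0$ at the points of $\ol{U_i}\times W_i$ where $f_y=0$ and $f\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=p_i$ and $y\to z$, the function $(y-z)f_y/f$ tends to the multiplicity of the root $z$. Take $W_i$ so small that its real part is positive on $\{p_i\}\times W_i$ away from the centers. Then (a) and (b) hold for small $U_i$ by continuity.

By this choice, the curve $\{f_y=0\}$ can meet $\{p_i\}\times W_i$ only at the points $(p_i,z)$. So for small $U_i$, its part in $\ol{U_i}\times W_i$ lies on finitely many branches through these points, as close to them as we like. Parametrize such a branch by $t$. The functions $x-p_i$ and $f$ vanish at $t=0$, to orders $k,l\geq1$ say. These orders are finite, since the branch is not vertical and the set $\{f=f_y=0\}$ is finite. On the branch we have $df=f_x\,dx$, so $(x-p_i)f_x/f\to l/k>0$ as $t\to0$. This gives (c).
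\end{proof}

Fix such $W_i$ and $U_i$, with the disks $\ol{U_i}$ disjoint, and fix points $p_i'\in\partial U_i$. The braid over $\partial U_i$, based at $p_i'$, is the \emph{local monodromy} $\ol{\beta_i}$. By (a), each disk of $W_i$ contains as many roots over $p_i'$ as the multiplicity of its center.

\begin{definition}
A \emph{cut system} at $p_i$ is a family of disjoint properly embedded arcs in $W_i$ that cut $W_i$ into $n$ disks, each with exactly one root over $p_i'$ in its interior.
\end{definition}

Since $W_i$ has $n-m_i+1$ components, a cut system has $m_i-1$ arcs. For each $i$ we fix an arbitrary cut system $a_{i1},\dots,a_{i,m_i-1}$.

\section{Handle decompositions}\label{sec:handle}

All manifolds are smooth, corners are rounded when necessary, and $I=[0,1]$.

\subsection{The $1$-handlebody $M_1$}

We begin by dividing the base and the fiber (Figure \ref{fig:pieces}). Join a base point $p_0$ to the points $p_i'$ by embedded arcs $s_i$ that meet one another only at $p_0$ and meet $\bigcup\ol{U_i}$ only transversally at their ends $p_i'$. Take a large closed disk $D$ with all the $s_i$ and $\ol{U_i}$ in its interior, and one more such arc $s_0$ from $p_0$ to $\partial D$. Let $\nu(\Gamma)$ be the union of the $\ol{U_i}$ and a thin closed neighborhood of the tree $\Gamma=s_0\cup\dots\cup s_N$. We use the following subsets of $D$.
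\begin{itemize}
\item $\Delta$ is the closure of $D\setminus\nu(\Gamma)$. It is a disk.
\item $c_i=\partial U_i\cap\Delta$, and $b_i$ is the complementary short closed arc of $\partial U_i$ around $p_i'$.
\item $B_i=b_i\times I$ is a short end piece of the strip around $s_i$. It meets $\ol{U_i}$ in $b_i=b_i\times\{0\}$ and meets $\Delta$ in $\partial b_i\times I$.
\item $R_i=\ol{U_i}\cup B_i$. It is a disk meeting $\Delta$ in an arc.
\item $T$ is the closure of $\nu(\Gamma)\setminus\bigcup R_i$. It is a disk meeting $\Delta\cup\bigcup R_i$ in an arc.
\end{itemize}
Let $D_y$ be a closed round disk whose interior contains all the $W_i$ and all roots over $D$. For each $i$, it is the union of the following subsets.
\begin{itemize}
\item $F_i=D_y\setminus\Int W_i$.
\item The bands $h_{ij}=a_{ij}\times I\subset W_i$. These are disjoint thin thickenings of the arcs $a_{ij}=a_{ij}\times\{0\}$, and they meet $F_i$ in $\partial a_{ij}\times I$.
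\item The closure $G_i$ of $W_i\setminus\bigcup_j h_{ij}$. It consists of $n$ disks, each with one root over $p_i'$ in its interior.
\end{itemize}
We take the strip so thin and $B_i$ so short that each disk of $G_i$ has one root over $x$ in its interior for every $x\in B_i$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\fill[gray!35] (15:1.2) arc (15:-15:1.2) -- (2.1,-0.31) -- (2.1,0.31) -- cycle;
\draw[very thick] (15:1.2) arc (15:345:1.2);
\draw (15:1.2) arc (15:-15:1.2);
\draw (15:1.2) -- (3.8,0.31);
\draw (-15:1.2) -- (3.8,-0.31);
\draw (2.1,0.31) -- (2.1,-0.31);
\fill (0,0) circle (0.05);
\node[below] at (0,0) {$p_i$};
\node at (-0.3,0.6) {$U_i$};
\node at (0.93,0) {$b_i$};
\node at (1.65,0) {$B_i$};
\node at (3,0) {$T$};
\node at (135:1.52) {$c_i$};
\node at (2.5,1.1) {$\Delta$};
\node at (2.5,-1.1) {$\Delta$};
\begin{scope}[xshift=7.8cm]
\draw (0,0) circle (2.1);
\begin{scope}
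\clip (-0.45,0) circle (1.3);
\draw[gray!60,line width=4pt] (-1.4,-1.5) -- (-1.4,0.1) arc (180:0:0.25) -- (-0.9,-1.5);
\draw[gray!60,line width=4pt] (-0.6,-1.5) -- (-0.6,0.1) arc (180:0:0.25) -- (-0.1,-1.5);
\end{scope}
\draw[thick] (-0.45,0) circle (1.3);
\draw[thick] (1.45,0) circle (0.35);
\foreach \u in {-1.15,-0.35,0.4,1.45} {\fill (\u,0.1) circle (0.05);}
\node at (-1.03,0.68) {$h_{i1}$};
\node at (-0.28,0.68) {$h_{i2}$};
\node at (0.85,1.35) {$F_i$};
\node at (2.05,-1.55) {$D_y$};
\end{scope}
\end{tikzpicture}
\caption{The base near $p_i$, and the fiber over $p_i'$ for $n=4$, $m_i=3$. The two bold circles on the right bound $W_i$.}
\label{fig:pieces}
\end{figure}

Put $D^{*}=D\setminus\bigcup U_i$. The polynomial $f$ has no zero on the compact sets
\begin{equation}\label{eq:compact}
D\times\partial D_y,\qquad R_i\times F_i,\qquad B_i\times h_{ij},\qquad \{f_y=0\}\cap\pi^{-1}(D^{*}).
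\end{equation}
Let $\eps>0$ be any number such that $|f|>\eps$ on all of them. As regular neighborhood of the curve we take the usual algebraic one, $\nu(C)=\{|f|<\eps\}$ (see \cite{dur}). The exterior of $C$ is
\[
M_0=(D\times D_y)\setminus\nu(C),\qquad\text{and we write }\pi_0=\pi|_{M_0}.
\]

For $x\in D^{*}$, the polynomial $f(x,\cdot)$ has no critical value of modulus at most $\eps$. Hence $\{y : |f(x,y)|\leq\eps\}$ consists of $n$ disjoint disks in $\Int D_y$, one around each root, and they vary smoothly with $x$. By isotopy extension, $\pi_0$ is a bundle of $n$-holed disks over $D^{*}$.

\begin{proposition}\label{prop:interior}
$M_0$ is a compact manifold whose interior is diffeomorphic to $M$.
\end{proposition}

\begin{proof}
Consider the subset of $D\times D_y$ where $0<|f|\leq\eps$. It misses $D\times\partial D_y$. On it, $f_y\neq0$ over $D^{*}$, and $df\neq0$ over $U_i$ by Lemma \ref{lem:polydisk}(c). So $|f|$ is a proper submersion from this set to $(0,\eps]$, and so is its restriction to the part over $\partial D$. By Ehresmann's theorem, $(D\times D_y)\setminus C$ is the manifold $M_0$ with an open collar added along $\{|f|=\eps\}$. Thus $\Int M_0\cong\Int(D\times D_y)\setminus C$. Now expand $\Int D_y$ radially onto $\bC$, fixing a smaller disk that contains all roots over $D$. Then expand $\Int D$ radially onto $\bC$, fixing a smaller disk that contains $X$, and lift this expansion to the bundle $\pi|_M$. The result is $M$.
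\end{proof}

\begin{proposition}\label{prop:one}
$M_1=\pi_0^{-1}(\Delta)$ is the $4$-ball with $n$ $1$-handles whose dotted circles in $S^3=\partial(\Delta\times D_y)$ are $\pi^{-1}(\partial\Delta)\cap C$.
\end{proposition}

\begin{proof}
Since $\Delta$ is a disk in $D^{*}$, isotopy extension gives a fiber-preserving diffeomorphism of $\Delta\times D_y$ that takes $C$ to $\Delta\times\{n\text{ points}\}$ and $\nu(C)$ to a product neighborhood of it. So $M_1$ is the exterior of $n$ standard disks in the $4$-ball, with boundary $\pi^{-1}(\partial\Delta)\cap C$. This is the meaning of the dotted circle notation \cite[\S5.4]{gs}.
\end{proof}

\subsection{The attachment of the other pieces}

Suppose that a compact $4$-manifold $Z$ is glued to another one, $V$, along a compact $3$-dimensional submanifold $Y$ of both boundaries. We call $Z$ a \emph{collar} if, up to rounding corners, $(Z,Y)\cong(Y\times I,Y\times\{0\})$. In that case $V\cup Z$ is $V$ with the region under the graph of a bump function on $\partial V$ added. Pushing the graph down along the lines of a collar neighborhood of $\partial V$ gives a diffeomorphism $V\cup Z\to V$, equal to the identity outside an arbitrarily small neighborhood of $Z$. Collars will arise in two ways.
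\begin{enumerate}[(C1)]
\item $(Z,Y)\cong(E\times Q,E_0\times Q)$, where $Q$ is a compact manifold, $E$ is a ball, and $E_0\subset\partial E$ is a ball of dimension $\dim E-1$.
\item $Z\cong\{(q,t) : q\in Y,\ 0\leq t\leq\varphi(q)\}$ with $Y=\{t=0\}$, where $\varphi\geq0$ is a defining function for $\partial Y$.
\end{enumerate}

By the choice of $\eps$, the manifold $M_0$ is the union of $M_1$ and the following pieces, where $i$ and $j$ take all possible values:
\[
\begin{array}{lll}
(1)\ \ R_i\times F_i,\qquad & (2)\ \ B_i\times h_{ij},\qquad & (3)\ \ M_0\cap(B_i\times G_i),\\[3pt]
(4)\ \ \pi_0^{-1}(T), & (5)\ \ M_0\cap(\ol{U_i}\times W_i). &
\end{array}
\]

\begin{theorem}\label{thm:pieces}
Attach these pieces to $M_1$ in the order listed. Then each $B_i\times h_{ij}$ is a $2$-handle with core $b_i\times a_{ij}$, and all the other pieces are collars.
\end{theorem}

\begin{proof}
In each case we find the intersection of the piece with the earlier ones.

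(1) The intersection is $(R_i\cap\Delta)\times F_i$. As $R_i\cap\Delta$ is an arc in the boundary of the disk $R_i$, (C1) applies.

(2) The piece $B_i\times h_{ij}=(b_i\times a_{ij})\times I^2$ meets $M_1$ in $(\partial b_i\times a_{ij})\times I^2$, and it meets $R_i\times F_i$ in $(b_i\times\partial a_{ij})\times I^2$. So it is attached along $\partial(b_i\times a_{ij})\times I^2$, which makes it a $2$-handle. These handles are pairwise disjoint.

(3) Over each point of $B_i$, each disk of $G_i$ contains exactly one disk of $\nu(C)$. So the piece is a bundle over $B_i$ whose fiber is $n$ annuli, and we can write it as $(B_i\times I)\times\partial G_i$. It meets the earlier pieces in its part over $B_i\cap\Delta$ and in the outer boundaries $B_i\times\partial G_i$ of the annuli. This intersection is $E_0\times\partial G_i$, where $E_0$ is the union of two opposite sides and the bottom of the cube $B_i\times I$. Since $E_0$ is a disk, (C1) applies.

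(4) The piece is the product of $T$ with an $n$-holed disk, and it is attached along its part over an arc of $\partial T$. Again (C1) applies.

(5) Call the piece $Z$. It is attached along $Y=M_0\cap\partial(\ol{U_i}\times W_i)$. For a constant $\lambda>0$, consider the vector field
\[
\xi=\bigl(\,x-p_i,\ \lambda\,\ol{f_y/f}\,\bigr)
\]
on $Z$. It satisfies
\[
\xi\log|f|=\re\bigl((x-p_i)f_x/f\bigr)+\lambda\,|f_y/f|^2 .
\]
By Lemma \ref{lem:polydisk}(c), the first term is positive wherever the second vanishes. Since $Z$ is compact, we can fix $\lambda$ so large that the sum is positive on all of $Z$. Moreover, $\xi$ points out of $\ol{U_i}\times W_i$ along $Y$. This is clear on $\partial U_i\times W_i$, and on $\ol{U_i}\times\partial W_i$ Lemma \ref{lem:polydisk}(b) gives
\[
\xi\log|y-z|=\lambda\,|y-z|^{-2}\re\bigl((y-z)f_y/f\bigr)>0.
\]
Rescale $\xi$ so that $\xi\log|f|=1$. As $|f|$ is bounded on $Z$, every trajectory of $\xi$ leaves $Z$, and it can only do so through $Y$. Conversely, the trajectory of $-\xi$ from a point $q\in Y$ never returns to $Y$, and it stays in $Z$ until $|f|=\eps$, that is, for the time $\varphi(q)=\log(|f(q)|/\eps)$. So the flow of $-\xi$ puts $Z$ in the form (C2).
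\end{proof}

\subsection{Attaching circles}

Let $M_2=M_1\cup\bigcup_i(R_i\times F_i)$. By Theorem \ref{thm:pieces}, $M_2$ is diffeomorphic to $M_1$, and $M_0$ is diffeomorphic to $M_2$ with the $2$-handles $B_i\times h_{ij}$ attached. For $t\in I$, write $a_{ij}^t=a_{ij}\times\{t\}\subset h_{ij}$.

\begin{proposition}\label{prop:circles}
Under the diffeomorphism $M_2\cong M_1$, the $2$-handles are attached, up to isotopy, along the circles
\[
K_{ij}=\partial(c_i\times a_{ij})\subset\partial M_1,
\]
and the framing of $K_{ij}$ is given by the parallel circles $\partial(c_i\times a_{ij}^t)$.
\end{proposition}

\begin{proof}
The attaching region $\partial(b_i\times a_{ij})\times I^2$ contains the annulus swept out by the circles $\partial(b_i\times a_{ij}^t)$, $t\in I$. This annulus represents the framed attaching circle in $\partial M_2$. Slide $b_i$ across the disk $\ol{U_i}$ to $c_i$, through arcs $b_i^s$ with fixed end points. Since $\partial a_{ij}^t\subset\partial W_i$ and $\ol{U_i}\times\partial W_i\subset\partial M_2$, the circles
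\[
\partial(b_i^s\times a_{ij}^t)=(\partial b_i\times a_{ij}^t)\cup(b_i^s\times\partial a_{ij}^t)
\]
stay in $\partial M_2$. For fixed $s$ they are pairwise disjoint, so this is an isotopy of framed links. It ends at the annuli $\bigcup_t\partial(c_i\times a_{ij}^t)$. These lie in $\partial M_1$, and they miss the interiors of the regions $(R_i\cap\Delta)\times F_i$ along which the collars (1) are attached. After a small push off those regions, they are fixed by the diffeomorphism $M_2\to M_1$.
\end{proof}

\section{Kirby diagrams and examples}\label{sec:kirby}

We draw the diagram in $S^3=\partial(\Delta\times D_y)$. Putting the results of Section \ref{sec:handle} together, we obtain Sugawara's theorem.

\begin{theorem}\label{thm:main}
The exterior $M_0$, whose interior is diffeomorphic to $\bC^2\setminus C$, has a handle decomposition with one $0$-handle, $n$ $1$-handles and $\sum_{i}(m_i-1)$ $2$-handles. In its Kirby diagram, the dotted circles are $\pi^{-1}(\partial\Delta)\cap C$. The attaching circles are the $K_{ij}=\partial(c_i\times a_{ij})$, and they form a $0$-framed unlink.

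For a suitable cut system, the part of the diagram over $c_i$ is as in Figure \ref{fig:local}, with one box for each multiple root over $p_i$.
\end{theorem}

\begin{proof}
The handles and the circles are given by Propositions \ref{prop:interior}, \ref{prop:one}, \ref{prop:circles} and Theorem \ref{thm:pieces}. The disks $c_i\times a_{ij}^t$ lie in $\partial\Delta\times D_y\subset S^3$ and are pairwise disjoint for distinct $(i,j,t)$. Hence the $K_{ij}$ form an unlink, and each has linking number $0$ with the parallel circles that define its framing.

It remains to obtain the picture. Over $c_i$ the dotted circles form the braid $\ol{\beta_i}$, since the omitted arc $b_i$ is short. This braid lies in the boxes $c_i\times W$, where $W$ runs over the disks of $W_i$. Look at $W$ from a direction in which its roots over $p_i'$ are seen as distinct points. For each of these roots but the last, take an arc that starts on the front of $\partial W$, runs straight back, turns around the root, and returns alongside itself. These arcs form a cut system. If $a_{ij}$ turns around the $j$-th root, then the two arcs $\partial c_i\times a_{ij}$ pass behind the $j$-th strand at the two ends of the box, and the two arcs $c_i\times\partial a_{ij}$ pass in front of the box. This is Figure \ref{fig:local}.
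\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\draw[thick] (-1.2,-0.5) rectangle (1.2,2.6);
\node at (0,0) {$\ol{\beta_i}$};
\foreach \h in {1,2}{
  \draw[white,line width=4pt] (-2,\h+0.28) -- (2,\h+0.28);
  \draw[white,line width=4pt] (-2,\h-0.28) -- (2,\h-0.28);
  \draw[blue,thick,rounded corners=4pt] (-2.3,\h-0.28) rectangle (2.3,\h+0.28);
  \node[blue] at (2.55,\h+0.35) {$0$};
}
\foreach \h in {0,1,2}{
  \draw[white,line width=5pt] (-3.8,\h) -- (-1.4,\h);
  \draw[white,line width=5pt] (1.4,\h) -- (3.8,\h);
  \draw[thick] (-3.8,\h) -- (-1.2,\h);
  \draw[thick] (1.2,\h) -- (3.8,\h);
  \fill (-3.3,\h) circle (0.08);
}
\draw[thick] (-3.8,-1) -- (3.8,-1);
\fill (-3.3,-1) circle (0.08);
\end{tikzpicture}
\caption{The Kirby diagram over $c_i$, for $n=4$ and $m_i=3$. Every strand position of the box but the last carries one $2$-handle.}
\label{fig:local}
\end{figure}

In Figure \ref{fig:local} the arc $c_i$ is drawn straight. Bend it so that its ends are adjacent, as they are in $D$, with the front of the box on the inner side of the bend. Then $K_{ij}$ shrinks to a small circle around the $j$-th incoming strand and the $j$-th outgoing strand. This is how the local diagram is drawn in \cite[\S4]{sug}.

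\begin{example}
Let $f=y^q-x^p$ with $p,q\geq2$. Here $X=\{0\}$ and $m_1=q$. As $x$ goes once around $0$, the roots rotate through the angle $2\pi p/q$, so $\ol{\beta_1}=(\sigma_1\cdots\sigma_{q-1})^p$ in the standard generators of the braid group. The rest of $\partial\Delta$ carries the inverse braid. The diagram is the dotted closure of $\ol{\beta_1}\,\ol{\beta_1}^{\,-1}$, with $q-1$ circles placed on the first box as in Figure \ref{fig:local}. It agrees with the one in \cite[\S4]{sug}.
\end{example}

\begin{example}
Let $f=(y^2-1)^2-x$, for which the projection is not generic. There are two double roots over $0$ and one double root over $1$. So the diagram has four dotted circles, two $2$-handles over $0$ and one over $1$. The Euler characteristic is $1-4+3=0$, as it must be, since $C$ is a graph over the $y$-axis and $M\cong\bC\times\bC^{*}$.
\end{example}

\begin{thebibliography}{99}

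\bibitem{aks}
M. Akagawa, N. Kasuya and S. Sugawara, Topology of Kaliman modifications, arXiv:2612.14189.

\bibitem{ag}
H. Awada and M. Golla, Oka and Alexander polynomials of symplectic curves and divisibility relations, arXiv:2412.15792.

\bibitem{dur}
A. H. Durfee, Neighborhoods of algebraic sets, \emph{Trans. Amer. Math. Soc.} \textbf{276} (1983), 517--530.

\bibitem{gs}
R. E. Gompf and A. I. Stipsicz, \emph{$4$-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{vk}
E. R. van Kampen, On the fundamental group of an algebraic curve, \emph{Amer. J. Math.} \textbf{55} (1933), 255--260.

\bibitem{lib}
A. Libgober, On the homotopy type of the complement to plane algebraic curves, \emph{J. Reine Angew. Math.} \textbf{367} (1986), 103--114.

\bibitem{mil}
J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Stud. 61, Princeton Univ. Press, 1968.

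\bibitem{moi}
B. Moishezon, Stable branch curves and braid monodromies, in \emph{Algebraic Geometry (Chicago, 1980)}, Lecture Notes in Math. 862, Springer, 1981, 107--192.

\bibitem{sug}
S. Sugawara, Handle decompositions and Kirby diagrams for the complements of plane algebraic curves, arXiv:2306.10519.

\bibitem{sy}
S. Sugawara and M. Yoshinaga, Divides with cusps and Kirby diagrams for line arrangements, arXiv:2103.15262.

\bibitem{zar}
O. Zariski, On the problem of existence of algebraic functions of two variables possessing a given branch curve, \emph{Amer. J. Math.} \textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
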